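\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=2.4cm,right=2.8cm,top=2.5cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Extremals for the $k$-Hessian Trudinger--Moser inequality]{Extremal functions for the $k$-Hessian inequality of Trudinger--Moser type on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

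\begin{document}
\begin{abstract}
We study the sharp Trudinger--Moser inequality of Tian and Wang for the $k$-Hessian operator in dimension $N=2k$. Extremal functions were previously known for the radial problem in a ball. We prove that they exist, and are classical $k$-admissible functions, on every smooth bounded strictly $(k-1)$-convex domain. We also compute the exact concentration level in terms of a Hessian analogue of the harmonic radius.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
In the limiting case of the Sobolev embedding, powers are replaced by exponentials. For a bounded domain $\Omega\subset\R^N$, the inequality of N.S. Trudinger \cite{Tru}, in the sharp form due to J. Moser \cite{Moser}, states that
\begin{equation}\label{classical}
\sup\left\{\int_\Omega e^{N\omega_{N-1}^{1/(N-1)}|u|^{N/(N-1)}}\ud x\;\;|\;\;u\in W^{1,N}_0(\Omega),\;\|\nabla u\|_{L^N}=1\right\}<\infty,
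\end{equation}
where $\omega_{N-1}$ is the area of the unit sphere. Although this problem is not compact, L. Carleson and S.-Y.A. Chang \cite{CC} discovered that the supremum is attained in a ball. M. Struwe \cite{Struwe} treated domains close to a disc. The question was then settled for general domains by M. Flucher \cite{Flucher} when $N=2$, and by K.-C. Lin \cite{Lin} in all dimensions.

We are interested in the fully nonlinear version of this question. Let $F_k[u]$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. A $C^2$ function is \emph{$k$-admissible} if $F_j[u]\ge0$ for $j=1,\dots,k$, and \emph{strictly} so if these inequalities are strict. Following L. Caffarelli, L. Nirenberg and J. Spruck \cite{CNS}, we work in bounded $C^\infty$ domains that are strictly $(k-1)$-convex: the first $k-1$ elementary symmetric functions of the principal curvatures of $\partial\Omega$ are positive. We call these \emph{admissible domains}. For $k=2$ the condition is positivity of the mean curvature, so they need not be convex or simply connected. Let $\Phi^k_0(\Omega)$ be the cone of $k$-admissible functions in $C^2(\Omega)\cap C(\overline\Omega)$ that vanish on $\partial\Omega$, with the norm of X.-J. Wang \cite{Wang},
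\[
\|u\|_{\Phi^k_0}=\left(\int_\Omega(-u)F_k[u]\ud x\right)^{\frac1{k+1}}.
\]
In the limiting dimension $N=2k$, G.-J. Tian and X.-J. Wang \cite{TianWang} proved that
\begin{equation}\label{TW}
\mathcal U(\Omega)=\sup\left\{\int_\Omega e^{\alpha_N|u|^{\frac{N+2}N}}\ud x\;\;|\;\;u\in\Phi^k_0(\Omega),\;\|u\|_{\Phi^k_0}=1\right\}<\infty,
\end{equation}
with the sharp constant $\alpha_N=N\big[\frac{\omega_{N-1}}{k}\binom{N-1}{k-1}\big]^{2/N}$. For $k=1$ this is \eqref{classical} in the plane.

For $k\ge2$, J.F. de Oliveira, J.M. do \'O and B. Ruf \cite{MZ} obtained an extremal function for the radial problem in the unit ball. Supercritical and weighted variants of the radial problem were studied in \cite{OOU,OOP}. On general domains, the variational theory of \cite{CW,HK} requires subcritical growth, and the concentration--compactness principle of \cite{DWZ} concerns equations of mean field type. As far as we know, the attainability of \eqref{TW} has remained open for every domain other than a ball. The aim of this paper is to settle it for all admissible domains.

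Let us describe the difficulties and the origin of our approach. The proofs of Flucher and Lin rest on Schwarz symmetrization and on the isoperimetric inequality for the level sets of the Green function. Neither tool is adapted to the Hessian norm. Moreover, multiplication by a cut-off function destroys admissibility, and the Lagrange multiplier rule cannot be applied directly in the cone $\Phi^k_0(\Omega)$.

We start from an idea of J.F. de Oliveira and P. Ubilla \cite{OU}, who studied a radial supercritical Sobolev inequality for $F_k$ with $N>2k$. They maximize over a larger class, a weighted Sobolev space $X_1$ of functions of one variable in which admissibility is forgotten. Compactness follows from a three-step argument in the tradition of \cite{CC,ORU}, and admissibility is recovered afterwards from the Euler--Lagrange equation. Without symmetry, $X_1$ is no longer available. We replace it by a class $\K(\Omega)$ defined by duality. This class contains a transplanted copy of the unit ball of $X_1$, it is stable under cut-offs, and its maximizers turn out to be admissible.

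Our main result is the following.

\begin{theorem}\label{thm1}
Let $k\ge2$, $N=2k$, and let $\Omega\subset\R^N$ be an admissible domain. Then $\mathcal U(\Omega)$ is attained. Every maximizing sequence has a subsequence converging in $L^1(\Omega)$ to a maximizer. Every maximizer belongs to $C^\infty(\Omega)\cap C^{0,1}(\overline\Omega)$ and, for some $\lambda>0$, solves
\begin{equation}\label{EL}
F_k[u]=\lambda(-u)^{\frac2N}e^{\alpha_N(-u)^{\frac{N+2}N}}\;\text{ and }\;u<0\;\text{ in }\Omega,\qquad u=0\;\text{ on }\partial\Omega.
\end{equation}
\end{theorem}

Equation \eqref{EL} degenerates on $\partial\Omega$, and we make no claim about second derivatives there.

The geometry of $\Omega$ enters through the Green function of $F_k$, understood in the sense of the Hessian measures of Trudinger and Wang.

\begin{theorem}\label{thm2}
Under the same assumptions, let $x_0\in\Omega$. There is a unique $k$-convex function $G$, continuous in $\overline\Omega\setminus\{x_0\}$, with $F_k[G]=\alpha_N^k\delta_{x_0}$ in $\Omega$ and $G=0$ on $\partial\Omega$. Moreover, there are $r_\Omega(x_0)>0$ and $\beta=\beta(N)>0$ such that
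\begin{equation}\label{expansion}
G(x)=N\log\frac{|x-x_0|}{r_\Omega(x_0)}+O(|x-x_0|^\beta)\quad\text{as }x\to x_0.
\end{equation}
\end{theorem}

Existence, uniqueness and the leading term of $G$ are known \cite{Labutin,TW3}; see also \cite{GMZ,MaZang}. What we need in addition are the constant term and the rate in \eqref{expansion}. We call $r_\Omega$ the \emph{Hessian radius} of $\Omega$. It yields the counterpart of Flucher's concentration formula.

\begin{theorem}\label{thm3}
Under the same assumptions, let $\mathcal C(\Omega)$ be the supremum of
\[
\limsup_{j\to\infty}\int_\Omega e^{\alpha_N|u_j|^{\frac{N+2}N}}\ud x
\]
over all sequences in $\Phi^k_0(\Omega)$ with $\|u_j\|_{\Phi^k_0}=1$ and $u_j\to0$ in $L^1(\Omega)$. Then $r_\Omega$ has a maximum in $\Omega$, and
\[
\mathcal C(\Omega)=|\Omega|+e^{1+\frac12+\dots+\frac1k}\,|B_1|\,\max_\Omega r_\Omega^N<\mathcal U(\Omega).
\]
\end{theorem}

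Section~\ref{sec2} introduces the class $\K(\Omega)$ and contains the regularity theory. Theorem~\ref{thm2} is proved in Section~\ref{sec3}. In Section~\ref{sec4} we solve the relaxed extremal problem, and in Section~\ref{sec5} we deduce Theorems~\ref{thm1} and~\ref{thm3}.

\section{A relaxed class of competitors}\label{sec2}
Throughout, $N=2k\ge4$, $p=k+1$ and $q=(k+1)/k$. Thus $1/p+1/q=1$ and $p/q=k$. We set
\[
\mu[u]=\alpha_N^{-k}F_k[u],\qquad \E(u)=\int_\Omega(-u)\ud\mu[u],\qquad \F[u]=F_k[u]^{1/k},\qquad \Lambda_k=e^{1+\frac12+\dots+\frac1k}.
\]
Replacing $u$ by $\alpha_N^{1/q}u$, we may regard $\mathcal U(\Omega)$ as the supremum of $\int_\Omega e^{|u|^q}\ud x$ under the constraint $\E(u)=1$. If $u=-w(t)$, with $t=N\log(R/|x|)$, is a radial function in $\Phi^k_0(B_R)$, then
\begin{equation}\label{radial}
\mu[u](B_{|x|})=w'(t)^k,\qquad \E(u)=\int_0^\infty w'(t)^p\ud t.
\end{equation}
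Likewise $\mu[N\log|x|]=\delta_0$. We denote by $X$ the set of locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $\int_0^\infty|w'|^p\ud t\le1$. Up to this change of variables and a constant factor, $X$ is the unit ball of the space $X_1$ of \cite{OU}. Note that $|w(t)|\le t^{1/q}$ for $w\in X$.

\subsection{Known results}
We shall use the following facts.
\begin{enumerate}[label=(K\arabic*),leftmargin=*,itemsep=4pt]
\item \emph{Hessian measures} \cite{TW1,TW2}. A function is $k$-convex if it is locally a decreasing limit of smooth $k$-admissible functions and is not identically $-\infty$. Such functions are subharmonic. They form a convex cone closed under maxima, mollification and $L^1_{\rm loc}$ limits. On this cone $\mu[u]$ extends to a locally defined Radon measure, weakly continuous under $L^1_{\rm loc}$ convergence, with $\mu[u+w]\ge\mu[u]+\mu[w]$.

Let $D$ be bounded and open. If $u,w\in C(\overline D)$ are $k$-convex, $\mu[u]\ge\mu[w]$ in $D$ and $u\le w$ on $\partial D$, then $u\le w$ in $D$ (\emph{comparison}). If two $k$-convex functions agree outside a compact subset of $D$, their measures give the same mass to $D$; this follows by mollification from the divergence structure of $F_k$.

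\item \emph{Potential estimates} \cite[Theorem 2.1]{Labutin}, \cite[Section 7]{PV}. If $u\le0$ is $k$-convex in $B_{7R}$ and $\mu[u]=0$, then $\sup_{B_R}|u|\le C\inf_{B_R}|u|$. Applied to $u-\sup_{B_{7R}}u$, this Harnack inequality gives $\osc_{B_R}u\le(1-C^{-1})\osc_{B_{7R}}u$, and hence interior H\"older estimates. If $\Omega$ is admissible and $u\in\Phi^k_0(\Omega)\cap C^\infty(\overline\Omega)$, then
\begin{equation}\label{wolff}
-u(x)\le C\int_0^{2\diam\Omega}\mu[u](B_t(x)\cap\Omega)^{1/k}\,\frac{\mathrm dt}t.
\end{equation}

\item \emph{Solvability} \cite{CNS,Wang,CW}. Let $\Omega$ be admissible, and let $\gamma\in C^\infty(\overline\Omega\times\R)$ lie between two positive constants. Then $\F[u]=\gamma(x,u)$ has a strictly admissible solution in $\Phi^k_0(\Omega)\cap C^\infty(\overline\Omega)$. (When $\gamma$ depends on $u$, one combines the a priori estimates with degree theory.) Bounded components of regular sublevel sets of a smooth strictly admissible function are admissible domains.

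\item \emph{Interior estimates} \cite{CW}. Let $u$ be a smooth admissible solution of $\F[u]=\gamma(x,u)$. Then $|Du|$ is bounded locally in terms of $\sup|u|$ and $\|\gamma\|_{C^{0,1}}$. If $u<b$ in $D$ and $u=b$ on $\partial D$, then $(b-u)^4|D^2u|$ is bounded in $D$ in terms of $\|u\|_{C^{0,1}(\overline D)}$, $\|\gamma\|_{C^{1,1}}$ and $\inf\gamma>0$. Higher derivatives are then controlled by the Evans--Krylov and Schauder theories.

\item \emph{The Alexandrov estimate.} For strictly admissible $u,w\in C^2(D)\cap C(\overline D)$ we have $\F[u]-\F[w]=a^{ij}(u-w)_{ij}$, where $(a^{ij})$ is continuous and positive definite. By concavity and Maclaurin's inequality, $\det(a^{ij})\ge c(N)>0$. Hence, by \cite[Theorem 9.1]{GT}, if $u\le w$ on $\partial D$, then
\[
\sup_D(u-w)\le C(N)\diam(D)\,\big\|\F[u]-\F[w]\big\|_{L^N(\{u>w\})}.
\]

\item \emph{Small perturbations} \cite[Theorem 1.1]{Savin}. Let $\mathcal G(A,x)$ be continuous and nondecreasing in the symmetric matrix $A$, with $\mathcal G(0,x)=0$. Assume it is $C^2$ and uniformly elliptic for $|A|\le\delta$, $x\in \overline{B}_1$. There is $\eta>0$ such that every viscosity solution of $\mathcal G(D^2v,x)=0$ in $B_1$ with $|v|\le\eta$ is $C^2$ in $B_{1/2}$ and satisfies $\|v\|_{C^2(B_{1/2})}\le\delta$.

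\item \emph{The half-line} \cite{Moser,CC}; see also \cite[Theorem 1.4]{FOR}. We have $\sup_X\int_0^\infty e^{|w|^q-t}\ud t<\infty$. If $\int_0^\infty|w_j'|^p=1$, $w_j(0)=0$, and $\int_0^A|w_j'|^p\to0$ for every $A$, then
\[
\limsup_{j\to\infty}\int_0^\infty\big(e^{|w_j|^q}-1\big)e^{-t}\ud t\le\Lambda_k.
\]
\end{enumerate}
Given an admissible domain $\Omega$, we let $\varrho$ be the solution of $\F[\varrho]=1$ given by (K3), extended smoothly to a small neighborhood of $\overline\Omega$. It is a strictly admissible defining function of $\Omega$.

\subsection{The class $\K(\Omega)$}
For $f>0$ in $C^\infty(\overline\Omega)$, let $Pf=P_\Omega f$ be the solution of $\mu[u]=f$ in $\Phi^k_0(\Omega)$. If $f,g,h$ are smooth and positive and $h\ge|f-g|$, comparison gives $Pg+Ph\le Pf$. So \eqref{wolff} and H\"older's inequality yield
\begin{equation}\label{stab}
\|Pf-Pg\|_{L^\infty}\le C_s\|f-g\|_{L^s}^{1/k},\qquad s>1.
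\end{equation}
Thus $P$ extends by continuity to all nonnegative $f\in L^s(\Omega)$. The function $Pf$ is the unique $k$-convex solution of $\mu[u]=f$ in $C(\overline\Omega)$ that vanishes on $\partial\Omega$. By \eqref{wolff},
\begin{equation}\label{far}
0\le-Pf(x)\le C\|f\|_{L^1}^{1/k}\log\frac{2\diam\Omega}{\dist(x,\supp f)}.
\end{equation}
Set
\[
\|f\|_{*}=\|f\|_{*,\Omega}=\E(Pf)^{1/q}=\left(\int_\Omega(-Pf)f\ud x\right)^{1/q}.
\]
This quantity is homogeneous of degree one, continuous on $L^s$, and at most $C_s\|f\|_{L^s}$. By comparison, it is nondecreasing in $f$ and in $\Omega$. We define
\[
\K(\Omega)=\left\{v\ge0\text{ measurable}\;\;|\;\;\int_\Omega vf\ud x\le\|f\|_*\;\text{ for all }0\le f\in L^\infty(\Omega)\right\}.
\]
By Fatou's lemma, it suffices to test with smooth positive $f$, and the inequality then holds for all $0\le f\in L^s$, $s>1$. The class $\K(\Omega)$ is bounded in $L^2$ and closed under a.e.\ convergence. It contains every nonnegative function lying below one of its members. Extending by zero, we have $\K(\Omega)\subset\K(\Omega')$ whenever $\Omega\subset\Omega'$.

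Duality arguments of this kind were used by Verbitsky \cite{Verb} for the Hessian Sobolev inequality, and recently by Li and Sun \cite{LiSun} for \eqref{classical}.

\begin{lemma}\label{inK}
Let $u\in C(\overline\Omega)$ be $k$-convex with $u=0$ on $\partial\Omega$, and let $L\ge0$. If $\int_\Omega(-u-L)_+\ud\mu[u]\le\theta^p$, then $(-u-L)_+\in\theta\K(\Omega)$.
\end{lemma}
\begin{proof}
Fix $f>0$ in $C^\infty(\overline\Omega)$. Suppose first that $L=0$ and $u\in C^\infty(\overline\Omega)$. Let $w=Pf$, $\phi=u-w$ and $u_t=w+t\phi$. Since the matrix $F_k^{ij}=\partial F_k/\partial u_{ij}$ is divergence free,
\[
\frac{\mathrm d}{\mathrm dt}\E(u_t)=-p\int_\Omega\phi\ud\mu[u_t],\qquad
\frac{\mathrm d^2}{\mathrm dt^2}\E(u_t)=p\,\alpha_N^{-k}\int_\Omega F_k^{ij}[u_t]\phi_i\phi_j\ud x\ge0.
\]
Hence $\E(u)\ge p\int_\Omega(-u)f\ud x-k\E(w)$. Replacing $u$ by $\tau u$ and optimizing in $\tau>0$ gives
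\begin{equation}\label{holder}
\int_\Omega(-u)f\ud x\le\E(u)^{1/p}\|f\|_*.
\end{equation}

Now let $u$ be general and $L>0$. Take an open set $\Omega'\Subset\Omega$ containing $\{u\le-L/2\}$. Mollifying and adding $|x|^2/j$, we obtain smooth strictly admissible functions $u_j\to u$, uniformly in $\overline{\Omega'}$. Choose regular values $-L_j\to-L$ of $u_j$. For large $j$, the set $\{x\in\Omega':u_j<-L_j\}$ is a finite union of admissible domains contained in $\{u\le-L/2\}$. Apply \eqref{holder} to $u_j+L_j$ in each of them and add. By the discrete H\"older inequality and comparison,
\[
\int_{\Omega'}(-u_j-L_j)_+f\ud x\le\left(\int_{\Omega'}(-u_j-L_j)_+\ud\mu[u_j]\right)^{1/p}\|f\|_{*,\Omega}.
\]
Weak continuity allows us to let $j\to\infty$. The case $L=0$ follows by monotone convergence.
\end{proof}

In particular, $-u\in\K(\Omega)$ whenever $u\in\Phi^k_0(\Omega)$ and $\E(u)\le1$. The next lemma shows that nothing is gained by enlarging the class.

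\begin{lemma}\label{relax}
Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing.
\begin{enumerate}[label=\rm(\alph*)]
\item The supremum of $\int_\Omega\Psi(v)\ud x$ over $\K(\Omega)$ equals its supremum over the functions $v=-u$ with $u\in\Phi^k_0(\Omega)\cap C^\infty(\overline\Omega)$ and $\E(u)=1$.
\item Suppose that $\Psi$ is $C^1$ and strictly convex, that $v\not\equiv0$ attains this supremum in $\K(\Omega)$, and that $\Psi'(v)\in L^s$ for some $s>1$. Then $v=-u$ a.e., where $u\in C(\overline\Omega)$ is $k$-convex, $u<0$ in $\Omega$, $u=0$ on $\partial\Omega$, $\E(u)=1$, and $\mu[u]=\lambda\Psi'(-u)$ for some $\lambda>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in\K(\Omega)$, and suppose that $f=\Psi'(v)$ (the right derivative) belongs to $L^s$ and is not zero. Put $u=Pf/\E(Pf)^{1/p}$. Then $\E(u)=1$ and $\int(-u)f=\|f\|_*\ge\int vf$. By convexity,
\begin{equation}\label{improve}
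\int_\Omega\Psi(-u)\ud x\ge\int_\Omega\Psi(v)\ud x+\int_\Omega f\,(-u-v)\ud x\ge\int_\Omega\Psi(v)\ud x.
\end{equation}
By \eqref{stab}, $u$ is a uniform limit of functions in $\Phi^k_0(\Omega)\cap C^\infty(\overline\Omega)$ of energy one. For (a) it suffices, by monotone convergence, to consider bounded $v$. If $f=0$, then $\Psi(v)=\Psi(0)$ and there is nothing to prove; otherwise we use \eqref{improve}.

In (b), equality holds in \eqref{improve} because $-u\in\K(\Omega)$, and strict convexity forces $v=-u$ a.e. Finally, $u<0$ by the strong maximum principle for subharmonic functions.
\end{proof}

\subsection{Interior regularity}
The function given by Lemma~\ref{relax}(b) is only known to be continuous. We propagate smoothness upwards from its minimum, one thin layer at a time.

\begin{lemma}\label{regular}
Let $\psi$ be continuous on $(-\infty,0]$, and smooth and positive on $(-\infty,0)$. Let $u\in C(\overline\Omega)$ be $k$-convex, with $u<0$ and $F_k[u]=\psi(u)$ in $\Omega$ and $u=0$ on $\partial\Omega$. Then $u\in C^\infty(\Omega)$.
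\end{lemma}
\begin{proof}
Let $g=\psi(u)^{1/k}$, and choose smooth positive $g_j\to g$ uniformly on $\overline\Omega$. By \eqref{stab}, the solutions $u_j\in\Phi^k_0(\Omega)$ of $\F[u_j]=g_j$ converge uniformly to $u$.

We first show that every level set of $u$ is null. Since $F_2[u_j]\ge0$, we have $|D^2u_j|\le\Delta u_j$, and Maclaurin's inequality gives $\Delta u_j\ge cg_j$. Hence $Du\in BV_{\rm loc}$, and the absolutely continuous part of $D^2u$ has positive trace a.e. On a level set, however, $Du=0$ a.e., and so this absolutely continuous part vanishes a.e.\ there \cite[Proposition 3.73 and Theorem 3.83]{AFP}. This proves the claim.

Let $a\in[\min u,0]$ be the largest number such that $u$ is smooth in $\{u<a\}$, and suppose that $a<0$. Fix a smooth function $\gamma:\R\to(0,\infty)$ that is constant near $\pm\infty$ and equals $\psi^{1/k}$ on $[\min u,a/2]$. Put $C_0=C(N)\diam\Omega$, as in (K5), and choose $\eta>0$ with $C_0\eta^{1/N}\sup|\gamma'|\le1/2$.

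Since $|\{u=a\}|=0$, there are $b\in(a,a/2)$ and cut-off functions $\zeta\in C_c^\infty(\{u<a/2\})$, $\chi\in C_c^\infty(\{u<a\})$, with values in $[0,1]$, such that
\[
\zeta=1\text{ on }\{u\le b\},\qquad|\{\zeta\ne\chi\}|\le\eta.
\]
(If $a=\min u$, then $\chi=0$.) The function
\[
\gamma_j(x,z)=(\zeta-\chi)(x)\,\gamma(z)+\chi(x)\,\gamma(u(x))+(1-\zeta(x))\,g_j(x)
\]
is smooth, because $u$ is smooth near $\supp\chi$, and it lies between two positive constants. Let $w_j$ solve $\F[w_j]=\gamma_j(x,w_j)$ as in (K3). Since $\gamma_j(x,u(x))-g_j=\zeta(g-g_j)\to0$ uniformly, (K5) gives
\[
\|w_j-u_j\|_{L^\infty}\le C_0\|\gamma_j(\cdot,w_j)-g_j\|_{L^N}\le\tfrac12\|w_j-u\|_{L^\infty}+o(1).
\]
Therefore $w_j\to u$ uniformly.

In $\{u<b\}$ the function $\gamma_j$ does not depend on $j$. Fix $b'\in(a,b)$. For large $j$, the sets $\{w_j\le b'\}$ lie in a fixed compact subset of $\{u<b\}$. By (K4), $Dw_j$ is uniformly bounded on these sets, and then all derivatives of $w_j$ are uniformly bounded on compact subsets of $\{u<b'\}$. So $u$ is smooth in $\{u<b'\}$, contradicting the choice of $a$.
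\end{proof}

\subsection{Reduction to the half-line}
As in \cite{Wang,TianWang}, we use moving planes in place of symmetrization.

\begin{proposition}\label{ball}
Let $B$ be a ball and $\Psi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing. For every $v\in\K(B)$,
\[
\int_B\Psi(v)\ud x\le|B|\sup_{w\in X}\int_0^\infty\Psi(|w|)e^{-t}\ud t.
\]
\end{proposition}
\begin{proof}
By monotone convergence we may assume that $\Psi$ is Lipschitz. It can then be approximated, with error at most $\epsilon(1+t)$, by smooth strictly convex functions whose derivatives lie between two positive constants. Since $\K(B)$ is bounded in $L^1$ and $|w|\le t^{1/q}$ on $X$, it suffices to treat such $\Psi$.

Take a maximizing sequence $(-u_j)$ for the left-hand side, as in Lemma~\ref{relax}(a). The $u_j$ are subharmonic and bounded in $L^2$, so a subsequence converges in $L^1$ and a.e. Thus a maximizer exists in $\K(B)$. By Lemmas~\ref{relax}(b) and~\ref{regular} it equals $-u$, where $u\in C^\infty(B)\cap C(\overline B)$, $u<0$, $\E(u)=1$, and $\F[u]=\gamma(u)$ with $\gamma$ positive and Lipschitz on $[\min u,0]$.

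We show that $u$ is radial by the argument of \cite{BN}. Let $B=B_R(0)$. For $0<\sigma<R$, put $z_\sigma(x)=u(2\sigma-x_1,x')-u(x)$ in the cap $\Sigma_\sigma=B\cap\{x_1>\sigma\}$. On $\partial\Sigma_\sigma$ we have $z_\sigma\le0$ and $z_\sigma\not\equiv0$. By (K5), $z_\sigma$ solves a linear elliptic equation $a^{ij}\partial_{ij}z_\sigma=c(x)z_\sigma$ with $c$ bounded, and
\[
\sup z_\sigma\le C\,|\{z_\sigma>0\}|^{1/N}\sup z_\sigma.
\]
So $z_\sigma\le0$ as soon as $\{z_\sigma>0\}$ has small measure. In that case $z_\sigma<0$ in $\Sigma_\sigma$, by the strong maximum principle. The set of $\sigma$ for which $z_\sigma\le0$ is therefore open and closed in $(0,R)$, and it contains all $\sigma$ near $R$. Letting $\sigma\to0$ and varying the direction, we find that $u$ is radial.

By \eqref{radial}, $u=-w(t)$ with $w\in X$, and $\int_B\Psi(-u)\ud x=|B|\int_0^\infty\Psi(w)e^{-t}\ud t$.
\end{proof}

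Taking a ball that contains $\Omega$ and using (K7), we obtain
\begin{equation}\label{V}
\mathcal V(\Omega):=\sup_{v\in\K(\Omega)}\int_\Omega e^{v^q}\ud x<\infty.
\end{equation}
By Lemmas~\ref{inK} and~\ref{relax}(a), $\mathcal V(\Omega)=\mathcal U(\Omega)$.

\section{The Green function: Proof of Theorem~\ref{thm2}}\label{sec3}
We begin with the behavior near the pole.

\begin{lemma}\label{pole}
Let $g$ be $k$-convex in $B_R$, finite and continuous in $B_R\setminus\{0\}$, with $\mu[g]=\delta_0$. Then $g=N\log|x|+c+O(|x|^\beta)$ for some $c\in\R$ and $\beta=\beta(N)>0$.
\end{lemma}
\begin{proof}
Let $M(s)$ and $m(s)$ be the maximum and minimum of $g$ on $\{|x|=e^s\}$. Since $g$ is subharmonic, $M$ is nondecreasing. Comparison in annuli with $a\log|x|+b$, $a\ge0$, shows that $M$ is convex. Hence $\nu=\lim_{s\to-\infty}M(s)/s$ exists in $[0,\infty)$, and $M(s)-\nu s$ is nondecreasing.

The Harnack inequality (K2), applied to $g-M(s+1)$ along the sphere $\{|x|=e^s\}$, gives
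\[
M(s+1)-m(s)\le C\,(M(s+1)-M(s))\le C'\quad\text{as }s\to-\infty.
\]
Thus $g(x)/\log|x|\to\nu$. We may therefore compare $g$ with $m(s)+(\nu+\epsilon)(\log|x|-s)$ in $\{0<|x|<e^s\}$, and let $\epsilon\to0$. It follows that $v=g-\nu\log|x|$ satisfies
\begin{equation}\label{trap}
\min_{\partial B_\rho}v\le v\le\max_{\partial B_\rho}v\quad\text{in }B_\rho\setminus\{0\},\quad 0<\rho<R.
\end{equation}
In particular, $v$ is bounded near $0$, and $\max_{\partial B_\rho}v$ has a finite limit $c$ as $\rho\to0$.

Next we prove that $v(x)\to c$ and $\nu=N$. Since $N=2k$, the functions $g(\lambda x)-\nu\log\lambda$ have measure $\delta_0$. By (K2), along a subsequence of any sequence $\lambda\to0$, they converge locally uniformly in $\R^N\setminus\{0\}$, and in $L^1_{\rm loc}(\R^N)$, to a $k$-convex function $g_0$ with $\mu[g_0]=\delta_0$. The function $v_0=g_0-\nu\log|x|$ has maximum $c$ on every sphere centered at $0$.

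Consider the operator $\mathcal L=F_k^{ij}[\log|x|]\,\partial_{ij}$. On $|x|=1$, the eigenvalues of its coefficient matrix are
\[
\binom{N-1}{k-1}\qquad\text{and}\qquad\binom{N-2}{k-1}-\binom{N-2}{k-2}=\frac1k\binom{2k-2}{k-1},
\]
both positive. So $\mathcal L$ is elliptic in $\R^N\setminus\{0\}$. We have $\mathcal L\log|x|=0$, and $\mathcal Lg_0\ge0$ in the viscosity sense by G\aa rding's inequality. The strong maximum principle gives $v_0\equiv c$. Hence $v(x)\to c$ as $x\to0$, and $\mu[g_0]=\delta_0$ gives $\nu=N$.

To obtain the rate, let $\Theta(A)$ be the largest $t$ for which $A-tI$ is the Hessian of a $k$-admissible quadratic polynomial. This function is continuous and nondecreasing in $A$. By $k$-convexity and comparison, $g$ is a viscosity solution of $\Theta(D^2g)=0$ away from $0$. So $v_\lambda(x)=v(\lambda x)-c$ solves
\[
\Theta\big(D^2v_\lambda+D^2(N\log|x|)\big)=0.
\]
The ellipticity of $\mathcal L$ and the implicit function theorem show that $\Theta$ is smooth and uniformly elliptic near the matrices $D^2(N\log|x|)$, $1/4\le|x|\le4$. Since $v_\lambda\to0$ uniformly there, (K6) gives $v_\lambda\to0$ in $C^2(\{1/2\le|x|\le2\})$. For small $\lambda$, therefore, $v_\lambda$ solves in this annulus a linear equation $a^{ij}\partial_{ij}v_\lambda=0$ whose ellipticity constants depend only on $N$.

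Let $M_0=\max_{\partial B_{2\lambda}}v$. By \eqref{trap} and the Krylov--Safonov inequality,
\[
M_0-\min_{\partial B_\lambda}v\le C\Big(M_0-\max_{\partial B_\lambda}v\Big).
\]
Using \eqref{trap} again, we get $\osc_{\partial B_\lambda}v\le(1-C^{-1})\osc_{\partial B_{2\lambda}}v$. Iteration gives $|v-c|\le C|x|^\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $f_j\ge0$ be bounded, with $\int f_j=1$ and with supports shrinking to $x_0$. By \eqref{far} and (K2), a subsequence of $Pf_j$ converges locally uniformly in $\Omega\setminus\{x_0\}$. Being subharmonic and nonpositive, it also converges in $L^1_{\rm loc}(\Omega)$. The limit $G$ is $k$-convex, and $\mu[G]=\delta_{x_0}$. Outside a fixed small ball about $x_0$, comparison gives $A\varrho\le Pf_j\le0$ with $A$ independent of $j$. So $G$ vanishes continuously on $\partial\Omega$. Lemma~\ref{pole} gives \eqref{expansion}.

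If $\widetilde G$ is another solution, Lemma~\ref{pole} shows that $(1+\epsilon)\widetilde G\le G$ near $x_0$, and hence in $\Omega$ by comparison. Letting $\epsilon\to0$ and exchanging the two functions proves uniqueness. \qed

\medskip
By uniqueness, the whole sequence converges:
\begin{equation}\label{conv}
P_\Omega f_j\to G\quad\text{locally uniformly in }\Omega\setminus\{x_0\}.
\end{equation}

\subsection{Transplantation and localization}
The next lemma is the Hessian form of the harmonic transplantation used in \cite{Flucher,Lin}.

\begin{lemma}\label{transplant}
If $w\in X$, then $|w(-G)|\in\K(\Omega)$.
\end{lemma}
\begin{proof}
The primitive of the decreasing rearrangement of $|w'|$ belongs to $X$ and majorizes $|w|$. So we may assume that $w$ is concave and nondecreasing. Its piecewise linear interpolants, continued by constants, remain in $X$ by Jensen's inequality, and they converge pointwise. We may thus assume that $w$ has slopes $a_1\ge\dots\ge a_l>0$ on intervals $(t_{i-1},t_i)$, with $t_0=0$, and is constant for $t\ge t_l$.

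Then $u=-w(-G)$ is the maximum of a constant and of functions $a_iG+b_i$. So it is $k$-convex, continuous on $\overline\Omega$, and zero on $\partial\Omega$. For $t\in(t_{i-1},t_i)$, it agrees with $a_iG+b_i$ in $\{G<-t\}$ outside the compact set $\{G\le-t_i\}$. By (K1),
\[
\mu[u](\{-u>w(t)\})=\mu[u](\{G<-t\})=a_i^k=w'(t)^k.
\]
Hence $\E(u)=\int_0^\infty\mu[u](\{-u>\sigma\})\ud\sigma=\int_0^\infty w'(t)^p\ud t\le1$, and Lemma~\ref{inK} applies.
\end{proof}

Conversely, near $x_0$ the domain cannot do better than a ball of radius slightly larger than $r_\Omega(x_0)$.

\begin{lemma}\label{local}
Let $x_0\in\Omega$, $r>r_\Omega(x_0)$ and $B=B_r(x_0)$. There is $\rho>0$ such that $v\mathbf 1_{B_\rho(x_0)}\in\K(B)$ for every $v\in\K(\Omega)$.
\end{lemma}
\begin{proof}
Take $x_0=0$. By \eqref{expansion}, there is $R>0$ such that $\overline{B}_R\subset\Omega\cap B$ and $G>N\log(|x|/r)$ on $\partial B_R$. The right-hand side is the Green function of $B$. By \eqref{conv}, applied in $\Omega$ and in $B$, and by homogeneity, there is $\rho<R$ such that $P_\Omega f\ge P_Bf$ on $\partial B_R$ for all bounded $f\ge0$ vanishing outside $B_\rho$. By comparison this holds in $B_R$, so $\|f\|_{*,\Omega}\le\|f\|_{*,B}$ for such $f$. Hence, for any $0\le f\in L^\infty(B)$,
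\[
\int_{B_\rho}vf\ud x\le\|f\mathbf 1_{B_\rho}\|_{*,\Omega}\le\|f\mathbf 1_{B_\rho}\|_{*,B}\le\|f\|_{*,B}.\qedhere
\]
\end{proof}

The last lemma of this section will exclude concentration at the boundary.

\begin{lemma}\label{boundary}
Let $x_0\in\partial\Omega$ and $\Omega_\delta=\{\varrho<\delta\}$. For small $\delta>0$, the domain $\Omega_\delta$ is admissible and $r_{\Omega_\delta}(x_0)\le C\sqrt\delta$.
\end{lemma}
\begin{proof}
Admissibility follows from (K3). Take $x_0=0$, and fix $\epsilon_0>0$ such that $\varrho-\epsilon_0|x|^2$ is admissible near $\overline\Omega$. The function
\[
b(x)=N\log\frac{|x|}{\sqrt\delta}+\frac N{2\epsilon_0\delta}\big(\varrho(x)-\delta-\epsilon_0|x|^2\big)
\]
is $k$-convex in $\Omega_\delta$. It is nonpositive on $\overline{\Omega}_\delta$, because $\log t\le t^2/2$. Comparing $(1+\epsilon)b$ with the Green function $G_\delta$ of $\Omega_\delta$ and letting $\epsilon\to0$, we get $b\le G_\delta$. Subtracting $N\log|x|$ and letting $x\to0$ gives $r_{\Omega_\delta}(0)\le e^{1/(2\epsilon_0)}\sqrt\delta$.
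\end{proof}

\section{The relaxed extremal problem}\label{sec4}
In this section we solve problem \eqref{V}.

\begin{proposition}\label{main}
Let $u_j\in\Phi^k_0(\Omega)$ satisfy $\E(u_j)=1$ and $\int_\Omega e^{|u_j|^q}\ud x\to\mathcal V(\Omega)$. Then a subsequence of $(-u_j)$ converges in $L^1(\Omega)$ to a function $v\in\K(\Omega)$, $v\not\equiv0$, that attains $\mathcal V(\Omega)$. Moreover, $e^{v^q}\in L^s(\Omega)$ for some $s>1$.
\end{proposition}

We use the notation
\[
\ell(x)=\Lambda_k|B_1|\,r_\Omega(x)^N,\qquad\Psi_L(t)=\big(e^{t^q}-e^{L^q}\big)_+.
\]
Each $\Psi_L$ is convex and nondecreasing, and $\Psi_L(t)\le e^{t^q}-1$. Following the scheme of \cite{OU}, we divide the proof into three steps.

\medskip\noindent\textbf{Step 1:} $\mathcal V(\Omega)>|\Omega|+\ell(x_0)$ for every $x_0\in\Omega$.

\medskip\noindent\textbf{Step 2:} If $v_j\in\K(\Omega)$ and $v_j\to0$ in $L^1$, then there is $x_0\in\Omega$ such that
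\[
\limsup_{j\to\infty}\int_\Omega e^{v_j^q}\ud x\le|\Omega|+\ell(x_0).
\]

\noindent\textbf{Step 3:} If $u_j\in\Phi^k_0(\Omega)$, $\E(u_j)\le1$ and $\inf_j\|u_j\|_{L^1}>0$, then $e^{|u_j|^q}$ is bounded in $L^s(\Omega)$ for some $s>1$.

\medskip
These steps imply Proposition~\ref{main}. Indeed, the $u_j$ are subharmonic and bounded in $L^2$, so along a subsequence $-u_j\to v\in\K(\Omega)$ in $L^1$ and a.e. Steps 1 and 2 show that $v\not\equiv0$. Step 3, with the theorems of Vitali and Fatou, gives the remaining assertions.

\subsection{Proof of Step 1}
We transplant the profile of the standard bubble, as is customary for this type of problem (cf.\ \cite{Li,OOU}). The gain will be a negative power of the logarithm of the concentration scale, while all losses are positive powers of that scale.

Let $h(s)=-k\log(1+e^{-s/k})$. Then
\[
h(s)\le s,\qquad h'(s)=\frac1{1+e^{s/k}},\qquad h''=-\frac1k\,h'(1-h').
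\]
The substitution $z=e^{-s/k}$ gives
\begin{equation}\label{mass}
\int_\R e^{qh(s)-s}\ud s=k\int_0^\infty\frac{z^{k-1}}{(1+z)^{k+1}}\ud z=1.
\end{equation}
For large $T$, put $\tau=-h(-T)\in[T,T+1]$ and $\xi_T=h'(-T)=1+O(e^{-T/k})$. The substitution $\xi=h'(s)$ gives
\[
y:=\int_{-T}^\infty h'(s)^p\ud s=k\int_0^{\xi_T}\frac{\xi^k}{1-\xi}\ud\xi=\tau-k\sum_{i=1}^k\frac{\xi_T^i}i.
\]
Thus $w_T(t)=y^{-1/p}\big(h(t-T)+\tau\big)$ belongs to $X$, and $v_T=w_T(-G)\in\K(\Omega)$ by Lemma~\ref{transplant}. Young's inequality reads $a^qy^{-1/k}\ge qa-y/k$ for $a\ge0$. Hence
\begin{equation}\label{young}
w_T(t)^q\ge q\big(h(t-T)+\tau\big)-\frac yk\ge T+qh(t-T)+\log\Lambda_k-Ce^{-T/k}.
\end{equation}

Take $x_0=0$ and $r=r_\Omega(0)$. Write $t=N\log(r/|x|)$, and let $B^T$ be the ball $\{t>T/2\}$. By \eqref{expansion}, $|G+t|\le Ce^{-cT}$ in $B^T$. Since $h$ is Lipschitz, \eqref{young} gives
\[
\int_{B^T}e^{v_T^q}\ud x\ge(1-Ce^{-cT})\,\Lambda_k|B_r|\int_{-T/2}^\infty e^{qh(s)-s}\ud s.
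\]
By \eqref{mass} and the bound $qh(s)-s\le s/k$,
\begin{equation}\label{core}
\int_{B^T}e^{v_T^q}\ud x\ge\ell(x_0)-Ce^{-cT}.
\end{equation}

The set $\{1<-G<2\}$ is open and nonempty, and it is disjoint from $B^T$ for large $T$. On this set,
\[
v_T\ge w_T(1)\ge\tfrac12y^{-1/p}\ge\tfrac12(T+1)^{-1/p}.
\]
Using $e^a\ge1+a$ outside $B^T$, and $|B^T|=|B_r|e^{-T/2}$, we obtain
\[
\int_\Omega e^{v_T^q}\ud x\ge|\Omega|+\ell(x_0)+c\,T^{-1/k}-Ce^{-cT},
\]
with constants $c,C>0$ independent of $T$. Taking $T$ large proves Step 1.

\subsection{Proof of Step 2}
We first restate the Carleson--Chang bound.

\begin{lemma}\label{tail}
$\displaystyle\limsup_{L\to\infty}\,\sup_{w\in X}\int_0^\infty\Psi_L(|w|)e^{-t}\ud t\le\Lambda_k$.
\end{lemma}
\begin{proof}
Let $L_j\to\infty$ and $w_j\in X$. By monotonicity we may assume that $\int|w_j'|^p=1$. If $\int_0^A|w_j'|^p\to0$ for every $A$, we apply (K7). Otherwise, $\int_0^A|w_j'|^p\ge\delta>0$ for some $A$ along a subsequence. Then
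\[
|w_j(t)|\le A^{1/q}+(1-\delta)^{1/p}t^{1/q},
\]
so $\Psi_{L_j}(|w_j|)e^{-t}\le Ce^{-ct}$, and the integrals tend to zero by dominated convergence. Since this applies to every subsequence, the lemma follows.
\end{proof}

Let $(v_j)$ be as in Step 2. Passing to a subsequence, we may assume that the upper limit is a limit and that $(e^{v_j^q}-1)\ud x$ converges weakly to a finite measure $\nu$ on $\overline\Omega$. We must bound the mass of $\nu$. Since $v_j\to0$ in $L^1$, we can choose $L_j\to\infty$ so slowly that
\[
\int_{\{v_j\le L_j\}}\big(e^{v_j^q}-1\big)\ud x\to0.
\]

\begin{lemma}\label{onepoint}
The support of $\nu$ contains at most one point.
\end{lemma}
\begin{proof}
Suppose it contains $x_1\ne x_2$. Choose $R$ so that the balls $B_{3R}(x_i)$ are disjoint, and put $A_{j,i}=\{v_j>L_j\}\cap B_R(x_i)$. Then
\[
|A_{j,i}|\to0,\qquad\liminf_{j\to\infty}\int_{A_{j,i}}e^{v_j^q}\ud x>0.
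\]
Fix $\theta<1$ with $2\theta>2^{1/q}$. If $v_j\mathbf 1_{A_{j,i}}\in\theta\K(\Omega)$, then \eqref{V} and H\"older's inequality give
\[
\int_{A_{j,i}}e^{v_j^q}\ud x\le\mathcal V(\Omega)^{\theta^q}|A_{j,i}|^{1-\theta^q},
\]
which is impossible for large $j$. For such $j$ there are therefore bounded functions $f_i\ge0$, vanishing outside $A_{j,i}$, with
\[
\|f_i\|_*=1,\qquad\theta<\int_\Omega v_jf_i\ud x\le1,\qquad i=1,2.
\]
In particular, $m:=\int(f_1+f_2)\ud x\le2/L_j$.

Let $w=P(f_1+f_2)$. By \eqref{far}, $w\ge-Cm^{1/k}$ on $\Omega\cap\partial B_{2R}(x_i)$. In $\Omega\cap B_{2R}(x_i)$ we have $\mu[w]=f_i$, so comparison gives $w\ge Pf_i-Cm^{1/k}$ there. Multiplying by $f_i$, integrating and adding, we get $\|f_1+f_2\|_*^q\le2+Cm^q$. Since $v_j\in\K(\Omega)$,
\[
2\theta<\int_\Omega v_j(f_1+f_2)\ud x\le(2+Cm^q)^{1/q}.
\]
The right-hand side tends to $2^{1/q}$ as $j\to\infty$, a contradiction.
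\end{proof}

Thus $\nu=\kappa\delta_{x_0}$ with $\kappa\ge0$ and $x_0\in\overline\Omega$. For fixed $L$, the function $e^{t^q}-1-\Psi_L(t)$ is bounded, continuous, and zero at $t=0$. Hence
\[
\kappa=\lim_{j\to\infty}\int_{\Omega\cap B_\rho(x_0)}\Psi_L(v_j)\ud x\quad\text{for all }L,\rho>0.
\]
Suppose that $x_0\in\Omega$, and let $r>r_\Omega(x_0)$. Lemma~\ref{local} and Proposition~\ref{ball} give
\[
\kappa\le|B_r|\sup_{w\in X}\int_0^\infty\Psi_L(|w|)e^{-t}\ud t.
\]
Letting $L\to\infty$ with Lemma~\ref{tail}, and then $r\to r_\Omega(x_0)$, we obtain $\kappa\le\ell(x_0)$.

If $x_0\in\partial\Omega$, we apply the same argument in $\Omega_\delta$, using $\K(\Omega)\subset\K(\Omega_\delta)$. Lemma~\ref{boundary} gives $\kappa\le C\delta^{N/2}$. So $\kappa=0$, and any point of $\Omega$ will do. This proves Step 2.

\subsection{Proof of Step 3}
This is a Hessian version of a lemma of P.-L. Lions \cite{Lions}. Put $v_j=-u_j$ and $m_j(t)=\mu[u_j](\{u_j<-t\})$, so that $\int_0^\infty m_j\ud t=\E(u_j)\le1$.

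For $0<t<1$, the functions $u_j$ and $\max(u_j,-1)$ agree outside a compact subset of $\{u_j<-t\}$. By (K1), their measures give this set the same mass. Therefore
\[
\E\big(\max(u_j,-1)\big)=\int_0^1m_j\ud t=:a_j,\qquad\int_\Omega(v_j-1)_+\ud\mu[u_j]=\int_1^\infty m_j\ud t\le1-a_j.
\]
Lemma~\ref{inK}, tested with $f=1$, gives $\int_\Omega\min(v_j,1)\ud x\le a_j^{1/p}\|1\|_*$. The left-hand side is bounded away from zero, because $(v_j)$ is bounded in $L^2$ and $\inf_j\|v_j\|_{L^1}>0$. So $a_j\ge\delta$ for some $\delta\in(0,1)$.

By Lemma~\ref{inK} again, $(v_j-1)_+\in(1-\delta)^{1/p}\K(\Omega)$. Hence \eqref{V} gives
\[
\int_\Omega\exp\Big((1-\delta)^{-1/k}(v_j-1)_+^q\Big)\ud x\le\mathcal V(\Omega).
\]
Since $v_j^q\le(1+\epsilon)(v_j-1)_+^q+C_\epsilon$ for every $\epsilon>0$, Step 3 follows with any $s\in(1,(1-\delta)^{-1/k})$.

\section{Admissible extremals: Proofs of Theorems~\ref{thm1} and~\ref{thm3}}\label{sec5}
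We keep the normalization of Section~\ref{sec2}, and recall that $\mathcal U(\Omega)=\mathcal V(\Omega)$.

\subsection{Proof of Theorem~\ref{thm1}}
Take any maximizing sequence, and let $v$ be given by Proposition~\ref{main}. The function $\Psi(t)=e^{t^q}$ is $C^1$ and strictly convex, and $\Psi'(v)=qv^{1/k}e^{v^q}$ belongs to $L^s$ for some $s>1$. By Lemma~\ref{relax}(b), $v=-u$, where $u\in C(\overline\Omega)$ is $k$-convex, negative in $\Omega$ and zero on $\partial\Omega$, with
\[
\E(u)=1,\qquad\mu[u]=\lambda(-u)^{1/k}e^{(-u)^q},\qquad\lambda>0.
\]
Lemma~\ref{regular} gives $u\in C^\infty(\Omega)$. Hence $u\in\Phi^k_0(\Omega)$ and $u$ attains $\mathcal U(\Omega)$. In the original normalization, the equation is \eqref{EL}. Taking a constant sequence shows that these conclusions hold for every maximizer.

It remains to bound the gradient. Write the equation as $\F[u]=\gamma(u)$, and note that $|\gamma(z)|+|z\gamma'(z)|\le C$ on $[\min u,0)$. Comparison with a multiple of $\varrho$, together with Hopf's lemma for subharmonic functions, gives
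\[
c\dist(x,\partial\Omega)\le-u(x)\le C\dist(x,\partial\Omega).
\]
Fix $x\in\Omega$ and put $d=\dist(x,\partial\Omega)$. For $|y|<1/2$, the function $\widetilde u(y)=u(x+dy)/d$ takes values in a fixed compact interval $J\subset(-\infty,0)$ and solves $\F[\widetilde u]=d\,\gamma(d\widetilde u)$. The functions $z\mapsto d\,\gamma(dz)$ are uniformly bounded in $C^1(J)$. By (K4), $|Du(x)|=|D\widetilde u(0)|\le C$. Hence $u\in C^{0,1}(\overline\Omega)$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Fix $x\in\Omega$, and let $v_T$ be the functions of Step 1 with pole $x$. By \eqref{core} and $|B^T|\to0$,
\[
\liminf_{T\to\infty}\int_\Omega\Psi_j(v_T)\ge\ell(x)\quad\text{for every }j\in\mathbb N.
\]
By Lemma~\ref{relax}(a), there are $u_j\in\Phi^k_0(\Omega)$ with $\E(u_j)=1$ and $\int_\Omega\Psi_j(-u_j)\ge\ell(x)-1/j$. Then $u_j\to0$ in $L^1$, since otherwise Step 3 would force these integrals to tend to zero along a subsequence. As $e^{t^q}\ge1+\Psi_j(t)$, we obtain
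\[
\mathcal C(\Omega)\ge|\Omega|+\ell(x)\quad\text{for all }x\in\Omega.
\]

On the other hand, a diagonal argument gives a sequence that tends to zero in $L^1$ and realizes $\mathcal C(\Omega)$. By Step 2, $\mathcal C(\Omega)\le|\Omega|+\ell(x_0)$ for some $x_0\in\Omega$. So $\ell$, and hence $r_\Omega$, attains its maximum at $x_0$, and $\mathcal C(\Omega)=|\Omega|+\ell(x_0)$. Finally, Step 1 gives $\mathcal C(\Omega)<\mathcal U(\Omega)$. \qed

\end{document}
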